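\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Cubulated hyperbolic groups virtually embed into diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois proved that hyperbolic diagram groups are free, and raised the problem of describing the hyperbolic subgroups of diagram groups. We prove that every hyperbolic group acting geometrically on a CAT(0) cube complex has a finite-index subgroup which embeds quasi-isometrically into a diagram group, namely a pure planar braid group. In particular, diagram groups virtually contain all closed hyperbolic 3-manifold groups, and they contain closed hyperbolic manifold groups of every dimension.
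\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Negative curvature is rare among the \textit{diagram groups} of Guba and Sapir [GS97]. These groups act freely on CAT(0) cube complexes [Far03], but the complexes are very constrained: two elementary moves span a square only when they rewrite disjoint parts of a word. Concerning hyperbolicity, the two main results are the following.

\head{Theorem:} [Gen15a] \textit{A diagram group with no subgroup isomorphic to $\Z^2$ is free. In particular, hyperbolic diagram groups are free.}

\head{Theorem:} [Gen15b, \S 1] \textit{The fundamental group of a closed surface of even Euler characteristic at most $-2$ embeds into a diagram group.}

\medskip\noindent
The first hyperbolic surface subgroup of a diagram group was found by Crisp, Sageev and Sapir [CSS08]. The second theorem goes through the right-angled Artin group of the pentagon, using an embedding due to Casals-Ruiz, Duncan and Kazachkov [CDK13]. The problem of determining which hyperbolic groups embed into diagram groups is raised in the introduction of [Gen15a]. As far as we know, no example of cohomological dimension three or more has been given.

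We show that, up to finite index, the constraints above place no restriction on the hyperbolic groups which are \textit{cubulated}, i.e., which act properly and cocompactly on a CAT(0) cube complex.

\head{Main Theorem:} \textit{Every cubulated hyperbolic group has a finite-index subgroup which embeds quasi-isometrically into a diagram group. One can take the group $D(\mathcal{P}_n,x_1\cdots x_n)$ for some $n$, where $\mathcal{P}_n=\langle x_1,\ldots,x_n \mid x_ix_j=x_jx_i \ (i<j)\rangle$.}

\medskip\noindent
This diagram group is the \textit{pure planar braid group}, or \textit{pure twin group}, on $n$ strands. Passing to a finite-index subgroup is necessary, and $n$ has to grow at least exponentially with the dimension of the hyperbolic group (Section 5). Known cubulations now give:

\head{Corollary:} \textit{One finitely presented diagram group contains a finite-index subgroup of every closed hyperbolic 3-manifold group and of every finitely presented $C'(1/6)$ group, and a closed hyperbolic manifold group of every dimension $d\geq2$. It also contains a finitely presented group which has no subgroup $\Z^2$ and is not hyperbolic.}

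\medskip\noindent
We do not prove the converse of the main theorem. By Farley's construction, a subgroup of a diagram group acts freely on a CAT(0) cube complex, but we do not know whether a hyperbolic one always admits a cocompact action. The closest earlier result is the theorem of Kim and Koberda [KK15] that every right-angled Artin group embeds into one defined by the complement of a tree, and hence into a classical pure braid group. For cubulated hyperbolic groups, and up to finite index, our theorem replaces the tree with a path.

\medskip\noindent
Section 1 contains background, and reduces the theorem to finding an embedding into a \textit{coloured group}. Section 2 gives a local-to-global criterion for words in coloured groups. Section 3 constructs sparse families of hyperplanes in a hyperbolic cube complex. The main theorem is proved in Section 4, and Section 5 is devoted to examples.

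\medskip
Let us outline the argument. In a coloured group, each generator has a colour in $\{1,\ldots,n\}$, and two generators commute when their colours differ by at least two. We define a morphism to such a group by reading the walls crossed by a path, as in [CW04, HW08]. Walls with distant colours are made to commute whether or not they intersect, so the word read along a geodesic need not be reduced. As in [KK15], we have to show that enough letters survive. A cancellation can spread only by exploiting colours which are missing from long subwords. We prove that it cannot destroy the word if, for each subword, some scale does not occur among the distances between missing colours.

We therefore need many colours, and walls such that every long geodesic misses few of them. Thinking of colours as times, we switch hyperplanes on and off at random. Congruence quotients show that there are only exponentially many geodesics to control, and this bounds the number of bad time intervals independently of the total time. Finally, hyperplanes which are switched on at nearby times may intersect, although the corresponding generators do not commute. We merge them into clusters, and hyperbolicity ensures that these clusters are quasiconvex.

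\section{Preliminaries}

\textbf{1.1. Diagram groups and twin groups.} The \textit{Squier complex} of a semigroup presentation $\mathcal{P}$ has a vertex for each positive word, an edge for each application of a relation to a subword, and a cube for each family of applications to disjoint subwords. The \textit{diagram group} $D(\mathcal{P},w)$ is its fundamental group based at the word $w$; see [GS97].

The \textit{twin group} $T_n$ is generated by involutions $\sigma_1,\ldots,\sigma_{n-1}$, subject to $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\geq 2$. The \textit{pure twin group} $PT_n$ is the kernel of the morphism to the symmetric group given by $\sigma_i\mapsto (i\ \ i+1)$. The following fact is all that the proof of the main theorem uses about diagram groups.

\head{Theorem 1.1.1:} [Gen16, Example 5.40], [Far21] \textit{$PT_n\simeq D(\mathcal{P}_n,x_1\cdots x_n)$.}

\head{1.2. Right-angled Coxeter groups.} We refer to [Da08] for the facts recalled here. In a right-angled Coxeter group $W$, a word can be shortened by deleting two consecutive occurrences of a generator when all the letters between them commute with it. A word is \textit{reduced} if no such deletion is possible. Reduced words have minimal length, and two reduced words representing the same element differ by commutations. We write $|g|$ for the length of $g\in W$.

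Suppose that $W$ has finitely many generators $\tau_1,\ldots,\tau_q$. Its Cayley graph is the 1-skeleton of a CAT(0) cube complex, and so is any convex subgraph. Distances, geodesics and convexity always refer to the graph metric. Any two paths with the same endpoints differ by squares and backtracks, and a geodesic crosses each hyperplane at most once. The \textit{carrier} $N(J)$ of a hyperplane $J$ is the subgraph spanned by the endpoints of the edges dual to $J$. It is convex, and each of its edges is dual to $J$ or to a hyperplane transverse to $J$.

The \textit{level} of the edge $(g,g\tau_i)$, and of its dual hyperplane, is $i$. Transverse hyperplanes have distinct levels, and the corresponding generators commute. Two edges are dual to the same hyperplane exactly when they have the same \textit{reflection} $g\tau_ig^{-1}$; this reflection exchanges the two halfspaces.

The Tits representation $W\to \mathrm{GL}_q(\Z)$ is faithful. It is given by $\tau_ie_i=-e_i$ and, for $j\neq i$, by $\tau_ie_j=e_j$ if $\tau_i,\tau_j$ commute and $\tau_ie_j=e_j+2e_i$ otherwise. The \textit{root} of the oriented edge $(g,g\tau_i)$ is $ge_i$. Two oriented edges have the same root exactly when they cross the same hyperplane in the same direction, and reversing an edge changes the sign of its root.

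\head{Theorem 1.2.1:} [Ag13, Theorem 1.1], [HW08, Theorem 1.3 and \S\S 3--4] \textit{A cubulated hyperbolic group has a torsion-free finite-index subgroup $H$ with the following properties. It is a subgroup of a finitely generated right-angled Coxeter group $W$, it acts cocompactly on a convex subgraph $X$ of the Cayley graph of $W$, and its quasiconvex subgroups are separable.}

\head{1.3. Coloured groups.} Intervals are intervals of integers, unless their endpoints indicate otherwise. Let $\Sigma$ be a set in which each element has a \textit{colour} in $[1,n]$. The \textit{coloured group} $\Gamma(\Sigma)$ is the right-angled Coxeter group generated by $\Sigma$ in which two distinct generators commute if and only if their colours differ by at least two. Colours which differ by at most one are called \textit{close}.

\head{Lemma 1.3.1:} \textit{If $\Sigma$ is finite, then $\Gamma(\Sigma)$ embeds quasi-isometrically into $T_{3n+1}$.}

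\head{Proof.} This is a ping-pong argument with reflections. Set $a_j=\sigma_{3j-2}$, $b_j=\sigma_{3j-1}$ and $c_j=\sigma_{3j}$. If $x$ is the $m$th element of $\Sigma$ of colour $j$, where $m\geq1$, consider the reduced word $p_x=(b_ja_j)^mb_jc_jb_j$. Let $J_x$ be the last hyperplane crossed by the path from $1$ labelled by $p_x$. Let $\psi(x)\in\langle a_j,b_j,c_j\rangle$ be its reflection, and $J_x^+$ its halfspace not containing $1$. If the colours of $x,y$ are not close, then $\psi(y)$ commutes with $\psi(x)$ and fixes the roots of $J_x$, so it preserves $J_x^+$. In particular, $\psi$ defines a morphism $\Gamma(\Sigma)\to T_{3n+1}$.

Consecutive letters of $p_x$ do not commute, so the halfspaces entered by this path are nested. Hence every $g\in J_x^+$ has a reduced expression beginning with $p_x$. Moreover, if we keep only two non-commuting generators in a reduced expression of $g$, the resulting word depends only on $g$. It follows that $J_x^+\cap J_y^+=\emptyset$ when $x\neq y$ have close colours. Indeed, keep $a_j,b_j$ if both colours are $j$, and keep $c_j,a_{j+1}$ if the colours are $j$ and $j+1$. In both cases, neither of the words obtained from $p_x$ and $p_y$ is a prefix of the other.

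We claim that $\psi(g)\in J_x^+$ if and only if $|xg|<|g|$. This is clear for $g=1$. Otherwise write $g=yg'$ with $y\in\Sigma$ and $|g'|<|g|$. By induction $\psi(g')\notin J_y^+$, so $\psi(g)\in J_y^+$, which is the case $x=y$. If $x\neq y$ have close colours, both conditions fail. If their colours are not close, both conditions are unchanged when $g$ is replaced with $g'$. This proves the claim, and shows that $\psi$ is injective.

Finally, let $g=x_1\cdots x_k$ be reduced. By the claim, each hyperplane $\psi(x_1\cdots x_{i-1})J_{x_i}$ separates $1$ from $\psi(g)$. These hyperplanes are distinct, since their reflections are the images of the distinct elements $x_1\cdots x_{i-1}x_ix_{i-1}\cdots x_1$. Thus $|\psi(g)|\geq|g|$. $\square$

\section{Cancellation in coloured groups}

In this section we fix integers $1\leq k_0<k_1<\cdots<k_q$ and set $n=10^{k_q}$. For $1\leq i\leq q$, we use the following terms:
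\begin{itemize}
\item the \textit{scales of level $i$} are the integers $k$ with $k_{i-1}\leq k<k_i$;
\item the \textit{bands of level $i$} are the intervals $(c\,10^{k_i},(c+1)10^{k_i}]\subset[1,n]$, where $c\in\Z$;
\item if $k$ is a scale of level $i$, a \textit{$k$-band} is a band of level $i$, and a \textit{$k$-window} is an interval of $10^k$ integers contained in a $k$-band.
\end{itemize}

\head{Definition 2.1:} For a subset $C\subset[1,n]$ and a band $I$, set
$$Z(C,I)=(I\setminus C)\cup\{\min I-1,\ \max I+1\}.$$
We say that $C$ has a \textit{gap at scale $k$ in $I$} if no two points of $Z(C,I)$ are at a distance $d$ with $10^k/2\leq d\leq 10^{k+1}/2$. The set $C$ is \textit{admissible} if there is a level $i$ such that, in every band of level $i$, it has a gap at some scale of level $i$.

\medskip\noindent
The scale may depend on the band. A set containing an admissible set is admissible.

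\head{Proposition 2.2:} \textit{Set $E=2^n(2n^2+1)$. Let $w=w_1\cdots w_M$ be a word in a coloured group with $n$ colours. Assume that the set of colours occurring in each factor $w_s$ is admissible, and that every product of at most $2E$ consecutive factors is reduced. Then $w$ represents an element of length at least $\lfloor M/E\rfloor$.}

\medskip\noindent
We begin with a lemma about windows.

\head{Lemma 2.3:} \textit{Let $k$ be a scale, $L=10^k$, and let $I$ be a $k$-band.}
\begin{itemize}
\item[(a)] \textit{If $C$ has a gap at scale $k$ in $I$, then every $k$-window in $I$ meets a $k$-window contained in $C\cap I$.}
\item[(b)] \textit{If $C$ and $C'$ have gaps at scale $k$ in $I$, then every interval of $5L$ integers in $I$ contains a $k$-window contained in $C\cap C'$.}
\item[(c)] \textit{Every interval of $10L$ integers in $[1,n]$ contains $5L$ consecutive integers lying in a single $k$-band.}
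\end{itemize}

\noindent\textbf{Proof.} (a) Let $[x,y]$ be the window. Points of $[x-L+1,x]$ and points of $[y,y+L-1]$ are at distance between $L-1$ and $3L$, so one of these two intervals avoids $Z(C,I)$. Since it meets $I$, it lies in $C\cap I$.

(b) Cut the interval into five windows. Each of $Z(C,I)$ and $Z(C',I)$ meets at most one among the first, the third and the fifth.

(c) A $k$-band has at least $10L$ elements, so the interval meets at most two $k$-bands. $\square$

\head{Proof of Proposition 2.2.} Group the factors into $\lfloor M/E\rfloor$ consecutive \textit{blocks} of $E$ factors each, leaving fewer than $E$ factors at the end. In each block $b$, select $2n^2+1$ factors with the same set of colours $C_b$. The middle one is the \textit{central factor} of $b$.

Choose a level witnessing that $C_b$ is admissible and, in each band of this level, a scale of this level at which $C_b$ has a gap. The \textit{rank} $\rk_b(j)$ is the scale chosen in the band containing $j$. Scales increase with their level, so the following holds for every $k$-band $I$: whether $\rk_b(j)$ is smaller than, equal to or larger than $k$ does not depend on $j\in I$. In the case of equality, $C_b$ has a gap at scale $k$ in $I$.

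Fix a sequence of deletions turning $w$ into a reduced word. An \textit{arch} is a pair of letters of $w$ which are deleted together, and its colour is their colour. It \textit{covers} the letters, arches and blocks lying strictly between its two ends. Arches have two basic properties.
\begin{itemize}
\item[(A)] If an arch $a$ covers a letter $y$ whose colour is close to that of $a$, then $y$ is an end of an arch covered by $a$.
\item[(B)] Every arch covers a block.
\end{itemize}
For (A), the letter $y$ must be deleted before $a$. At that moment no end of $a$ can lie between $y$ and its partner. For (B), suppose that some arch lies within $2E$ consecutive factors, and take an innermost such arch. By (A), it covers no letter of a close colour, so the product of these factors is not reduced, a contradiction. Hence every arch covers at least $2E-1$ whole factors, and so a block.

Let $V$ be a $k$-window. A \textit{$k$-tower over $V$} is a sequence of arches, each covering the next, which splits into $k$ consecutive \textit{passes}. Each pass consists of exactly one arch of each colour in $V$.

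\head{Claim 1:} \textit{Let $V\subset C_b$ be a $k$-window. If an arch $a$ has its colour in $V$ and one end in the central factor of $b$, then it covers a $k$-tower over $V$.}

\medskip\noindent
By symmetry, assume that this end is the left one. Starting from the colour of $a$, walk to an endpoint of $V$, and then sweep $V$ from one endpoint to the other $k$ times. This gives a sequence of at most $(k+1)10^k\leq n^2$ colours, each close to the previous one. Pick letters $y_1,y_2,\ldots$ with these colours in the successive selected factors after the central one.

By (B), the right end of $a$ lies beyond $b$, so $a$ covers $y_1$. By (A), $y_1$ is an end of an arch covered by $a$. By (B), the other end of this arch is not in $b$, so it lies beyond $b$. Thus this arch covers $y_2$, and so on. The last $k\,10^k$ arches obtained form the required tower.

\head{Claim 2:} \textit{The first arch of a $k$-tower over $V$ covers a block whose rank on $V$ is larger than $k$.}

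\medskip\noindent
We argue by induction on $k$. Let $I$ be the $k$-band containing $V$. Having rank larger than $k$ on $V$ is the same as having it on $I$. So, passing to an innermost tower, we may assume that the first arch covers no $k$-tower over a window in $I$. Let $a$ be the last arch of the first pass.

Suppose that $a$ covers a block $b$ of rank $k$ on $I$. By Lemma 2.3(a), there is a $k$-window $V'\subset C_b\cap I$ containing a colour $j\in V$. The arch of colour $j$ in the first pass covers $b$. By (A), it covers an arch of colour $j$ with one end in the central factor of $b$. By Claim 1, it covers a $k$-tower over $V'$, contrary to our assumption.

It is therefore enough to show that $a$ covers a block of rank at least $k$ at some point of $I$. If $k=k_0$, this follows from (B). Otherwise, $V$ contains a $(k-1)$-window $V''$ by Lemma 2.3(c). The remaining $k-1$ passes contain a $(k-1)$-tower over $V''$, which is covered by $a$, and the induction hypothesis applies.

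\head{Claim 3:} \textit{Every block $b$ contains a letter which is not deleted.}

\medskip\noindent
We construct intervals $[1,n]=V_{k_q}\supset V_{k_q-1}\supset\cdots\supset V_{k_0}$, where $V_k$ is a $k$-window for $k<k_q$. Given $V_{k+1}$, Lemma 2.3(c) provides $5\cdot10^k$ consecutive integers of $V_{k+1}$ in a $k$-band $I_k$. Among the blocks of rank at least $k$ on $I_k$, consider the first one at or after $b$ and the last one at or before $b$, when they exist. By Lemma 2.3(b), we can choose $V_k\subset V_{k+1}\cap I_k$ so that $V_k\subset C_{b'}$ whenever $b'$ is one of these two blocks and has rank exactly $k$ on $I_k$.

Fix $j\in V_{k_0}$. Taking $k=\rk_b(j)$, we see that $j\in C_b$. Let $y$ be a letter of colour $j$ in the central factor of $b$. Suppose that $y$ is an end of an arch $a$, say the left one. The block $b$ and the blocks covered by $a$ are consecutive. Let $k$ be the largest of their ranks at $j$, and let $b'$ be the first of them which has this rank. By construction, $j\in V_k\subset C_{b'}$. Some arch of colour $j$, equal to $a$ or covered by $a$, has an end in the central factor of $b'$: this is $a$ if $b'=b$, and it is given by (A) otherwise. By Claims 1 and 2, $a$ covers a block of rank larger than $k$ at $j$. This contradicts the choice of $k$, so $y$ is not deleted.

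\medskip\noindent
By Claim 3, the reduced word has at least as many letters as there are blocks. $\square$

\section{Sparse families of hyperplanes}

Let $H$, $W$ and $X$ be as in Theorem 1.2.1, and let $q$ be the number of generators of $W$. Hyperplanes, carriers and balls are taken in $X$. Since $X$ is hyperbolic, there is an integer $\delta\geq1$ such that Gromov products satisfy
$$(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta$$
for all vertices $x,y,z,p$. Our first lemma says that a connected union of convex subgraphs with low multiplicity is quasiconvex.

\head{Lemma 3.1:} \textit{Let $\mu\geq1$ and $\kappa=2\mu\delta$. Let $Y_1,\ldots,Y_k$ be convex subgraphs, each meeting the next, such that every ball of radius $4\kappa$ meets $Y_i$ for at most $\mu$ indices $i$. Let $Y$ be their union. Then $(x|y)_p\geq d(p,Y)-\kappa$ for all $x,y\in Y$ and $p\in X$. In particular, every geodesic from $x$ to $y$ stays within $\kappa$ of $Y$.}

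\head{Proof.} We use induction on $k$. Set $d=d(p,Y)$, and call $Y_i$ \textit{near} if $d(p,Y_i)<d+\kappa$. At least one term is near. Cut the sequence into \textit{pieces}, each of which is either a single near term or a maximal run of terms which are not near.

Two vertices $x,y$ of the same piece satisfy $(x|y)_p\geq d$. For a run, this is the induction hypothesis. For a single term, it holds because $(x|y)_p$ is the distance from $p$ to the median of $p,x,y$, which lies in that term by convexity. Consecutive pieces intersect. Hence any two vertices lying in a string of at most $2\mu+1$ consecutive pieces have Gromov product at least $d-2\mu\delta=d-\kappa$.

Suppose that there are more than $\mu$ near terms. The first $\mu+1$ of them lie in such a string. Choose in each a vertex closest to $p$. Any two of these vertices are at distance less than $2(d+\kappa)-2(d-\kappa)=4\kappa$, which contradicts the hypothesis. So there are at most $\mu$ near terms, and at most $2\mu+1$ pieces in all. $\square$

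\medskip\noindent
For $R\geq1$, the \textit{$R$-type} of an oriented edge is its root modulo $3^{R+1}$. It is non-zero, and so it differs from its opposite. The $R$-type of a hyperplane is the pair of opposite $R$-types of its dual edges. Let $W(R)$ be the kernel of $W\to\mathrm{GL}_q(\Z/3^{R+1}\Z)$. It preserves levels and $R$-types. The next estimate is of a kind familiar from quantitative residual finiteness [BR10].

\head{Lemma 3.2:} \textit{Distinct hyperplanes whose carriers meet a common ball of radius $R$ have distinct $R$-types. Moreover, the paths of length $R$ in $X$ lie in at most $\Lambda^R$ orbits of $W(R)$, where $\Lambda=q\,9^{q^2}$.}

\head{Proof.} Each generator has norm at most $3$ as an operator on $\ell^1$. If $g$ is the centre of the ball, the two hyperplanes therefore have roots $gv$ and $gv'$ with $\|v\|_1,\|v'\|_1\leq3^R$. The vectors $v\pm v'$ are non-zero and their entries are smaller than $3^{R+1}$ in absolute value. So they are non-zero modulo $3^{R+1}$, as are their images under $g$.

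The orbit of a path is determined by the image of its initial vertex in $\mathrm{GL}_q(\Z/3^{R+1}\Z)$ and by the levels of its edges. This leaves at most $3^{(R+1)q^2}q^R\leq\Lambda^R$ possibilities. $\square$

\medskip\noindent
A geodesic is \textit{$(i,\ell)$-dense} if each of its subpaths of length $\ell$ has an edge of level $i$. An \textit{$s$-slot} is an interval $(cs,(c+1)s]$ with $c\in\Z$. The essential point in the next lemma is that $m$ does not depend on $\nu$. Its proof uses random height functions; random orientations of walls were used for another purpose in [JW16].

\head{Lemma 3.3:} \textit{Given a level $i$ and integers $r,s,\ell\geq1$, there is an integer $m$ with the following property. For every $\nu\geq1$, there are an integer $R\geq1$ and sets $A(t)$, $t\in\Z$, of hyperplanes of level $i$, all invariant under one finite-index subgroup of $H$, such that:}
\begin{itemize}
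\item[(a)] \textit{for every $s$-slot and every ball of radius $r$, there is at most one pair $(J,t)$ such that $t$ lies in the slot, $J\in A(t)$, and $N(J)$ meets the ball;}
\item[(b)] \textit{if $\gamma$ is an $(i,\ell)$-dense geodesic of length $R$, then among any $\nu$ consecutive $s$-slots, at most $m$ contain a $t$ for which $\gamma$ crosses no hyperplane of $A(t)$.}
\end{itemize}

\noindent\textbf{Proof.} There are finitely many $r$-types. Choose an integer $Q$ and residues $\theta(J,u)\in\Z/Q\Z$, depending only on $u\in[1,s]$ and on the $r$-type of the hyperplane $J$. We require that distinct pairs (type, $u$) give residues at cyclic distance more than $2r+1$. These choices depend only on $r$ and $s$.

Let $R\geq r$, and let $f$ be an odd function from the set of $R$-types of oriented edges to $\{-1,0,1\}$. Define a height function $h_f$ on the vertices of $X$ as follows. It vanishes at a base vertex, it increases by $f(v)$ along an edge of level $i$ and $R$-type $v$, and it is constant along the other edges. It is well defined because the increments around a square add up to zero. For $J$ of level $i$, let $h_f(J)$ be the minimum of $h_f$ on an edge dual to $J$. This does not depend on the edge, since no hyperplane of level $i$ is transverse to $J$. Set
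$$A_f(u)=\{J\text{ of level }i \mid h_f(J)\equiv\theta(J,u)\bmod Q\}, \qquad u\in[1,s].$$
For $g\in H\cap W(R)$, the difference $h_f(gx)-h_f(x)$ is independent of $x$, and defines a morphism to $\Z$. The kernel of its reduction modulo $Q$ has finite index in $H$ and preserves every $A_f(u)$.

Suppose that the carriers of $J\in A_f(u)$ and $J'\in A_f(u')$ meet a ball of radius $r$. Then $|h_f(J)-h_f(J')|\leq2r+1$, so $u=u'$ and $J,J'$ have the same $r$-type. By Lemma 3.2, $J=J'$. Consequently, for any odd functions $f_c$ indexed by $c\in\Z/\nu\Z$, the sets
$$A(cs+u)=A_{f_c}(u),\qquad c\in\Z,\ u\in[1,s],$$
satisfy (a) and are invariant under a finite-index subgroup. We choose the $f_c$ independently and uniformly at random, and show that (b) holds with positive probability.

Let $\gamma$ be as in (b). Let $J_1,\ldots,J_M$ be the hyperplanes of level $i$ which it crosses, in order, and $v_1,\ldots,v_M$ the $R$-types of the corresponding edges. We have $M\geq\lfloor R/\ell\rfloor$. If $a$ is the height of the initial vertex, then
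$$h_f(J_k)=a+f(v_1)+\cdots+f(v_{k-1})+\min\{0,f(v_k)\}.$$
Say that $f$ \textit{fails} on $\gamma$ if there are $a\in\Z/Q\Z$ and $u\in[1,s]$ such that, for every $k$, the right-hand side differs from $\theta(J_k,u)$ modulo $Q$. If $f$ does not fail, then $\gamma$ crosses a hyperplane of $A_f(u)$ for every $u$. Since $R\geq r$, failure depends only on $f$ and on $(v_1,\ldots,v_M)$. By Lemma 3.2, at most $\Lambda^R$ such sequences occur.

By the same lemma, the $v_k$ are distinct up to sign. For a random $f$, the values $f(v_k)$ are therefore independent and uniform in $\{-1,0,1\}$. Fix $a$ and $u$. Whatever the first $k$ values are, some choice of the next $Q$ values gives the congruence for $J_{k+Q}$: reach the required residue in $Q-1$ steps and take the last value to be $0$. Hence $f$ fails on $\gamma$ with probability at most
$$Qs\,(1-3^{-Q})^{\lfloor R/(\ell Q)\rfloor}.$$
For large $R$ this is at most $e^{-\varepsilon R}$, where $\varepsilon>0$ depends only on $r,s,\ell$. Choose $m$ with $e^{\varepsilon m}>\Lambda$. The probability that, for some $\gamma$, at least $m$ of the functions $f_c$ fail on $\gamma$ is at most $\Lambda^R\,2^\nu e^{-\varepsilon mR}$. Given $\nu$, this is less than $1$ when $R$ is large enough. $\square$

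\section{Main theorem}

In view of Theorem 1.1.1, the main theorem takes the following form.

\head{Theorem 4.1:} \textit{Every cubulated hyperbolic group has a finite-index subgroup which embeds quasi-isometrically into a pure twin group.}

\medskip\noindent
We keep the notation of Section 3. Set $\kappa=4q\delta$ and $\ell_0=1$, and fix $k_0\geq1$ with $10^{k_0}\geq4q$. For $i=1,\ldots,q$ in turn, set
$$d_i=(2\kappa+2)\ell_{i-1},\qquad r_i=2d_i+4\kappa,\qquad s_i=10^{k_{i-1}}.$$
Lemma 3.3, applied to the level $i$ and to $(r_i,s_i,\ell_{i-1})$, gives an integer $m_i$. Set
$$\mu_i=m_i+3q+2,\qquad k_i=k_{i-1}+2\mu_i^2+1.$$
With $\nu=10^{k_i-k_{i-1}}$, the lemma gives an integer $R_i$ and sets $A_i(t)$. Finally, set $\ell_i=2d_i+R_i$. The sequences $(\ell_i)$ and $(r_i)$ are increasing. We use the terminology of Section 2 for the integers $k_0<\cdots<k_q$, so that there are $n=10^{k_q}$ colours.

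An \textit{index} is a pair $\alpha=(i,j)\in[1,q]\times[1,n]$, and its colour is $j$. Define
$$B_\alpha=\bigcup\left\{A_l(t)\ \middle|\ i\leq l\leq q,\ \ t\text{ even},\ \ |t-j|\leq2(q-i)+1\right\}.$$
Order the indices by increasing $i$ and, for a given $i$, put the odd colours before the even ones. Break the remaining ties arbitrarily. The sets $B_\alpha$ have two properties.
\begin{itemize}
\item[(N)] If $\alpha$ precedes $\beta$ and their colours are close, then $B_\alpha\supset B_\beta$.
\item[(S)] A ball of radius $r_l$ meets the carriers of at most two hyperplanes of level $l$ in $B_\alpha$. In particular, a ball of radius $4\kappa$ meets the carriers of at most $2q$ hyperplanes of $B_\alpha$.
\end{itemize}
To check (N), write $\alpha=(i,j)$ and $\beta=(i',j')$. If $i<i'$, use the triangle inequality. If $i=i'$, then $j'$ is even, so the even integers $t$ used for $\beta$ satisfy $|t-j'|\leq2(q-i)$. Property (S) follows from Lemma 3.3(a), because the integers $t$ used for $\alpha$ lie in at most two $s_l$-slots.

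A geodesic $\gamma$ \textit{marks} the colour $j$ if there are an index $\alpha$ of colour $j$ and a vertex $p$ of $\gamma$ such that $d(p,N(J))>\kappa$ for all $J\in B_\alpha$, and $\gamma$ crosses a hyperplane of $B_\alpha$ after $p$.

\head{Lemma 4.2:} \textit{The set $C$ of colours marked by a geodesic of length at least $\ell_q$ is admissible.}

\head{Proof.} Consider a geodesic of length $\ell_i$ whose edges have level at most $i$. Either it is $(i,\ell_{i-1})$-dense, or it has a subpath of length $\ell_{i-1}$ whose edges have level at most $i-1$. The second case is impossible if $i=1$. Passing to a subpath, we may therefore assume that our geodesic $\gamma$ has length $\ell_i$ and is $(i,\ell_{i-1})$-dense, for some $i$. Let $p_0,p_1,p_2$ be its vertices at distances $0,d_i,2d_i$ from its origin. Let $\gamma'$ be the part after $p_2$, which has length $R_i$, and let $\Omega$ be the ball of radius $r_i$ centred at $p_0$.

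Any two of $p_0,p_1,p_2$ are separated by at least $2\kappa+2$ hyperplanes of level $i$. On the other hand, if $J$ has level $i$, two vertices within $\kappa$ of $N(J)$ are separated by at most $2\kappa+1$ such hyperplanes. So $N(J)$ is within $\kappa$ of at most one of the three vertices. Applying (S) to $\Omega$, we see that, for every $j$, one of $p_0,p_1,p_2$ is at distance more than $\kappa$ from the carriers of all hyperplanes of level $i$ in $B_{(i,j)}$. Hence $j\in C$ unless one of the following holds:
\begin{itemize}
\item[(1)] $\gamma'$ crosses no hyperplane of $A_i(t)$, where $t$ is the even element of $\{j,j+1\}$;
\item[(2)] for some $l>i$ and some $t$ with $|t-j|<2q$, the carrier of a hyperplane of $A_l(t)$ meets $\Omega$.
\end{itemize}
Let $I$ be a band of level $i$. It consists of $10^{k_i-k_{i-1}}$ consecutive $s_i$-slots. In case (1), $j$ and $t$ lie in the same slot because $s_i$ is even. By Lemma 3.3(b), this case occurs in at most $m_i$ slots of $I$. For $l>i$, the integers within $2q$ of $I$ lie in at most three $s_l$-slots. By Lemma 3.3(a), at most $3q$ values of $t$ occur in case (2) as $j$ runs over $I$. Adding the two neighbours of $I$, we conclude that $Z(C,I)$ is covered by $\mu_i$ intervals of diameter at most $s_i$.

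The differences between points of $Z(C,I)$ thus lie in $\mu_i^2$ intervals of diameter at most $2s_i$. As $k$ runs over the $2\mu_i^2+1$ scales of level $i$, the intervals $[10^k/2,10^{k+1}/2]$ are consecutive and longer than $2s_i$. Each of the former intervals meets at most two of the latter. So $C$ has a gap in $I$ at some scale of level $i$. $\square$

\medskip\noindent
We now define a coloured group. An \textit{$\alpha$-region} is a maximal set of vertices of $X$ no two of which are separated by a hyperplane of $B_\alpha$. It is an intersection of halfspaces, and so it is convex. An \textit{$\alpha$-cluster} is a class of the equivalence relation on $B_\alpha$ generated by transversality. Its \textit{support} is the union of the carriers of its hyperplanes. Two hyperplanes of a cluster are joined by a chain of distinct hyperplanes of this cluster, each transverse to the next. By (S) and Lemma 3.1 with $\mu=2q$, we obtain:
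\begin{itemize}
\item[(Q)] A geodesic with endpoints in the support of a cluster stays within $\kappa$ of this support.
\end{itemize}
For $J\in B_\alpha$ and a vertex $x\in N(J)$, let $g_\alpha(x,J)$ be the triple $(\alpha,P,K)$, where $P$ is the $\alpha$-region of $x$ and $K$ is the $\alpha$-cluster of $J$. Let $\Sigma$ be the set of these triples, each having the colour of its index. For a hyperplane $J$ and a vertex $x\in N(J)$, set
$$u(x,J)=\prod_{\alpha\,:\,J\in B_\alpha}g_\alpha(x,J),$$
where the product is taken in the order of the indices. The \textit{word} of an oriented edge $(x,y)$ dual to $J$ is $u(x,J)\,u(y,J)^{-1}$. The word of a path is the concatenation of the words of its edges.

\head{Lemma 4.3:} \textit{The element $c(x,y)\in\Gamma(\Sigma)$ represented by the word of a path from $x$ to $y$ does not depend on the path.}

\head{Proof.} Backtracks give the trivial element, so it is enough to consider a square. Denote its vertices by $x_{ab}$, with $a,b\in\{0,1\}$. Let $J$ be the hyperplane across which $a$ changes, and $J'$ the one across which $b$ changes. Say that $\alpha$ has kind $0$ if $B_\alpha$ contains both $J$ and $J'$, kind $1$ if it contains only $J$, and kind $2$ if it contains only $J'$.

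By (N), an index of kind $1$ and an index of kind $2$ never have close colours. For the same reason, if an index of kind $1$ or $2$ precedes an index of kind $0$, their colours are not close. So the letters of kind $0$ can be moved to the front of $u(x_{ab},J)$ and $u(x_{ab},J')$. They are the same in both words, since $J$ and $J'$ are transverse. The letters of kind $1$ do not depend on $b$, and those of kind $2$ do not depend on $a$. Thus
$$u(x_{ab},J)=u_0(a,b)\,u_1(a),\qquad u(x_{ab},J')=u_0(a,b)\,u_2(b),$$
where each $u_1(a)$ commutes with each $u_2(b)$. Both paths from $x_{00}$ to $x_{11}$ therefore give
$$u_0(0,0)\cdot u_1(0)u_1(1)^{-1}\cdot u_2(0)u_2(1)^{-1}\cdot u_0(1,1)^{-1}.\quad\square$$

\head{Lemma 4.4:} \textit{Let $\gamma'$ be a subpath of a geodesic $\gamma$. If $\gamma'$ marks $j$, then its word contains a generator of colour $j$ which occurs exactly once in the word of $\gamma$.}

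\head{Proof.} Let $\alpha$ and $p$ witness that $\gamma'$ marks $j$, and let $P$ be the $\alpha$-region of $p$. Since $P$ is convex, $\gamma$ meets it in a single subpath. The edge by which $\gamma$ leaves $P$ belongs to $\gamma'$. It is dual to a hyperplane in some $\alpha$-cluster $K$, and its word contains $(\alpha,P,K)$ exactly once. The only other edge of $\gamma$ whose word could contain this generator is the edge by which $\gamma$ enters $P$, and only if that edge is also dual to a hyperplane of $K$. In this case, (Q) would place $p$ within $\kappa$ of the support of $K$, contrary to the choice of $p$. $\square$

\medskip\noindent
Let $H_1$ be a finite-index subgroup of $H$ preserving all the sets $A_i(t)$. It acts on $\Sigma$, preserving colours. There are finitely many orbits, because each triple is determined by an index and an oriented edge.

\head{Lemma 4.5:} \textit{For every $\rho\geq0$, there is a finite-index subgroup $H_2$ of $H_1$ such that distinct generators occurring in the word of a path of length at most $\rho$ lie in distinct $H_2$-orbits.}

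\head{Proof.} Fix $\alpha$, and let $Y$ be an $\alpha$-region or an $\alpha$-cluster; distances to a cluster are measured from its support. Each vertex lies in one $\alpha$-region and in the supports of at most $q$ $\alpha$-clusters. Since $H_1$ acts cocompactly, there are finitely many orbits of such $Y$, and the stabilizer $\stab(Y)$ in $H_1$ acts cocompactly on $Y$, or on its support. By convexity of regions and by (Q), $\stab(Y)$ is quasiconvex, hence separable.

The elements $g\in H_1$ with $gY\neq Y$ and $d(Y,gY)\leq\rho$ form finitely many double cosets of $\stab(Y)$. By separability, there is a finite-index normal subgroup $H_2$ of $H_1$ such that the subgroup $H_2\,\stab(Y)$ avoids these double cosets. We can take the same $H_2$ for all indices and all orbits. By normality, for every $Y$ and every $h\in H_2$, the inequality $d(Y,hY)\leq\rho$ then implies $hY=Y$.

If $(\alpha,P,K)$ occurs in the word of a path, then $P$ and the support of $K$ both meet this path. So, if $h\in H_2$ and $(\alpha,hP,hK)$ also occurs, and the path has length at most $\rho$, then $hP=P$ and $hK=K$. $\square$

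\head{Proof of Theorem 4.1.} Let $E$ be the constant of Proposition 2.2, and let $H_2$ be given by Lemma 4.5 for $\rho=4E\ell_q$. The set $\Sigma/H_2$ is finite and coloured, and the quotient map induces a morphism $\pi:\Gamma(\Sigma)\to\Gamma(\Sigma/H_2)$. Fix a vertex $o\in X$, and set
$$\varphi(h)=\pi\big(c(o,ho)\big),\qquad h\in H_2.$$
Since $\pi(c(hx,hy))=\pi(c(x,y))$ for $h\in H_2$, Lemma 4.3 shows that $\varphi$ is a morphism.

Let $\gamma$ be a geodesic from $o$ to $ho$, and assume that $M=\lfloor d(o,ho)/\ell_q\rfloor$ is positive. Cut $\gamma$ into subpaths $\gamma_1,\ldots,\gamma_M$ of lengths between $\ell_q$ and $2\ell_q$. Reduce the word of $\gamma$ in $\Gamma(\Sigma)$ by deletions, and let $w_s$ be what remains of the word of $\gamma_s$. A generator occurring only once cannot be deleted. By Lemmas 4.2 and 4.4, the set of colours of each $w_s$ is therefore admissible, and the same holds for $\pi(w_s)$.

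A product of at most $2E$ consecutive factors $w_s$ is reduced in $\Gamma(\Sigma)$, and its letters come from a path of length at most $\rho$. By Lemma 4.5, $\pi$ is injective on the generators occurring in it. As $\pi$ preserves colours, its image is still reduced. Proposition 2.2 applies to $\pi(w_1)\cdots\pi(w_M)$ and gives
$$|\varphi(h)|\geq\left\lfloor\frac{d(o,ho)}{E\ell_q}\right\rfloor .$$
This inequality is trivial when $M=0$. Since $H_2$ acts geometrically on $X$, it follows that $\varphi$ is a quasi-isometric embedding. Its kernel is finite, and so it is trivial because $H$ is torsion-free. It remains to compose $\varphi$ with the embedding of Lemma 1.3.1 and to restrict to the preimage of the finite-index subgroup $PT_{3n+1}$. $\square$

\section{Some examples}

We first list some groups to which Theorem 4.1 applies. Guba and Sapir constructed a finitely presented diagram group containing every countable diagram group [GS06a, \S 5], so the next two examples prove the corollary stated in the introduction.

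\head{Example 5.1:} The following hyperbolic groups are cubulated: closed hyperbolic 3-manifold groups [KM12, BW12], finitely presented $C'(1/6)$ groups [Wi04], and uniform arithmetic lattices of simplest type in $\mathrm{SO}(d,1)$, which exist for every $d\geq2$ [BHW11]. All of them virtually embed into pure twin groups. In particular, diagram groups have undistorted hyperbolic subgroups of every finite cohomological dimension.

\head{Example 5.2:} Brady [Br99] constructed a cubulated hyperbolic group with a subgroup which is finitely presented but not of type $F_3$. Both properties pass to finite-index subgroups. So some pure twin group has a finitely presented subgroup which contains no $\Z^2$ and is not hyperbolic. Thus the absence of $\Z^2$, which forces a diagram group to be free, does not even force a finitely presented subgroup to be hyperbolic.

\head{Example 5.3:} The commutator subgroup of $T_n$ has finite index. It is the fundamental group of the union of the faces of $[0,1]^{n-1}$ spanned by pairwise commuting directions. This complex maps by a local isometry to the Salvetti complex of
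$$\langle v_1,\ldots,v_{n-1}\mid [v_i,v_j]=1\ (|i-j|\geq2)\rangle.$$
Hence every cubulated hyperbolic group virtually embeds, quasi-isometrically, into the right-angled Artin group defined by the complement of a path.

\medskip\noindent
We end with two limits on possible improvements of Theorem 4.1.

\head{Example 5.4:} Diagram groups are bi-orderable [GS06b], so their non-trivial finitely generated subgroups surject onto $\Z$. The fundamental group of a hyperbolic rational homology 3-sphere therefore embeds into no diagram group. A finite-index subgroup is needed even for torsion-free groups.

\head{Proposition 5.5:} \textit{Let $d\geq0$ and $n\leq2^{d+1}$. A subgroup $G$ of $PT_n$ containing no $\Z^2$ has cohomological dimension at most $d$.}

\head{Proof.} We use induction on $d$. If $n\leq2$, then $PT_n$ is trivial, which settles the case $d=0$. Otherwise, set $k=\lfloor n/2\rfloor$, and consider the tree dual to the hyperplanes of level $k$ in the Cayley graph of $T_n$. An element inverting an edge of this tree exchanges two strands, so $PT_n$ acts without inversions. Its vertex stabilizers are conjugate in $T_n$ to $PT_k\times PT_{n-k}$. These factors are torsion-free, so a subgroup of their product containing no $\Z^2$ meets one factor trivially and embeds into the other. By induction, the vertex and edge stabilizers in $G$ have cohomological dimension at most $d-1$. Hence $G$ has cohomological dimension at most $d$. $\square$

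\section*{References}
\addcontentsline{toc}{section}{References}

\begin{itemize}
\item[{[Ag13]}] I. Agol, \textit{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013) 1045--1087.
\item[{[BHW11]}] N. Bergeron, F. Haglund and D. Wise, \textit{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011) 431--448.
\item[{[BW12]}] N. Bergeron and D. Wise, \textit{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012) 843--859.
\item[{[BR10]}] K. Bou-Rabee, \textit{Quantifying residual finiteness}, J. Algebra 323 (2010) 729--737.
\item[{[Br99]}] N. Brady, \textit{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. 60 (1999) 461--480.
\item[{[CDK13]}] M. Casals-Ruiz, A. Duncan and I. Kazachkov, \textit{Embeddings between partially commutative groups: two counterexamples}, J. Algebra 390 (2013) 87--99.
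\item[{[CSS08]}] J. Crisp, M. Sageev and M. Sapir, \textit{Surface subgroups of right-angled Artin groups}, Internat. J. Algebra Comput. 18 (2008) 443--491.
\item[{[CW04]}] J. Crisp and B. Wiest, \textit{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. 4 (2004) 439--472.
\item[{[Da08]}] M. Davis, \textit{The geometry and topology of Coxeter groups}, Princeton University Press (2008).
\item[{[Far03]}] D. Farley, \textit{Finiteness and CAT(0) properties of diagram groups}, Topology 42 (2003) 1065--1082.
\item[{[Far21]}] D. Farley, \textit{The planar pure braid group is a diagram group}, arXiv:2109.02815.
\item[{[Gen15a]}] A. Genevois, \textit{Hyperbolic diagram groups are free}, arXiv:1505.02053.
\item[{[Gen15b]}] A. Genevois, \textit{Hyperplanes of Squier's cube complexes}, arXiv:1507.01667.
\item[{[Gen16]}] A. Genevois, \textit{Contracting isometries of CAT(0) cube complexes and acylindrical hyperbolicity of diagram groups}, arXiv:1610.07791.
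\item[{[GS97]}] V. Guba and M. Sapir, \textit{Diagram groups}, Mem. Amer. Math. Soc. 130 (620) (1997).
\item[{[GS06a]}] V. Guba and M. Sapir, \textit{Diagram groups and directed 2-complexes: homotopy and homology}, J. Pure Appl. Algebra 205 (2006) 1--47.
\item[{[GS06b]}] V. Guba and M. Sapir, \textit{Diagram groups are totally orderable}, J. Pure Appl. Algebra 205 (2006) 48--73.
\item[{[HW08]}] F. Haglund and D. Wise, \textit{Special cube complexes}, GAFA 17 (2008) 1551--1620.
\item[{[JW16]}] K. Jankiewicz and D. Wise, \textit{Incoherent Coxeter groups}, Proc. Amer. Math. Soc. 144 (2016) 1857--1866.
\item[{[KM12]}] J. Kahn and V. Markovic, \textit{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012) 1127--1190.
\item[{[KK15]}] S.-h. Kim and T. Koberda, \textit{Anti-trees and right-angled Artin subgroups of braid groups}, Geom. Topol. 19 (2015) 3289--3306.
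\item[{[Wi04]}] D. Wise, \textit{Cubulating small cancellation groups}, GAFA 14 (2004) 150--214.
\end{itemize}

\end{document}
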